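\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\id}{\operatorname{id}}
\newenvironment{proof}[1][Proof]{\par\noindent\textit{#1}. }{\hfill$\Box$\par\medskip}

\title{Elliptic attractors in the projective plane and the sign of the transverse exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
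An invariant elliptic curve in $\PP^2$ with negative transverse Lyapunov exponent is an attractor, by a theorem of Taflin. Bonifant, Dabija and Milnor conjectured the converse. We disprove it: whatever the value of the exponent, the basin can contain a wandering Fatou component. We also show that the converse holds, apart from one degenerate case with zero exponent, if one counts only the orbits which have a positive Lyapunov exponent.
\end{abstract}

\section{Introduction}

Consider a rational map $f$ of $\PP^2$ of algebraic degree $d\geq2$ and an elliptic curve $\cC$, possibly singular, such that $f$ is holomorphic near $\cC$ and $f(\cC)=\cC$. The curve carries a canonical ergodic measure $\mu_\cC$, with a tangential Lyapunov exponent $\chi_1=(\log d)/2$ and a transverse one $\chi_2$. The \textit{basin} $B(\cC)$ is the set of points whose orbit is well defined and converges to $\cC$. Since $\cC$ always contains a dense orbit, it is an \textit{attractor} exactly when $B(\cC)$ has positive Lebesgue measure.

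For smooth curves, Bonifant, Dabija and Milnor conjectured that $\cC$ is an attractor if and only if $\chi_2<0$, and in particular that the basin is negligible when $\chi_2>0$ \cite[\S2]{BDM}. They also conjectured that the basin always lies in the Julia set \cite[\S4]{BDM}. Taflin \cite{Ta} proved that $\chi_2<0$ is sufficient, after a sketch in \cite{AKYY} and a special case in \cite[\S6]{BDM}. Our first result is that both conjectures are false, and that no value of $\chi_2$ prevents attraction.

\begin{theorem}\label{th wandering}
For every real number $\chi$ there is a holomorphic endomorphism of $\PP^2$ which preserves the Fermat cubic $\cC$, has transverse exponent $\chi_2=\chi$, and has a wandering Fatou component contained in $B(\cC)$.
\end{theorem}

Although these orbits converge to a curve on which $f$ is expanding, the derivatives of the iterates remain bounded along them. This suggests looking at
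$$B^+(\cC)=\Big\{x\in B(\cC)\ \Big|\ \limsup_{n\to\infty}\frac1n\log\|D_xf^n\|>0\Big\}.$$
If $F$ is a homogeneous lift of $f$ and $\Phi$ a reduced equation of $\cC$, then $\Phi\circ F=J\Phi$ for some homogeneous polynomial $J$. We call $f$ \textit{critically finite on} $\cC$ if all the zeros of $J$ on $\cC$ are preperiodic. For a smooth curve, these zeros are the critical points of $f$ which lie on $\cC$. The next result strengthens Taflin's theorem and gives it a converse.

\begin{theorem}\label{th main}
Let $f$ be a rational map with an invariant elliptic curve $\cC$, as above.
\begin{itemize}
\item[i)] If $\chi_2<0$, then $B^+(\cC)$ has positive Lebesgue measure, and almost every $x\in B^+(\cC)$ satisfies
\begin{equation}\label{eq limits}
\frac1n\log\dist(f^n(x),\cC)\to\chi_2\qquad\mbox{and}\qquad\frac1n\sum_{i<n}\delta_{f^i(x)}\to\mu_\cC.
\end{equation}
\item[ii)] If $\chi_2>0$, or if $\chi_2=0$ and $f$ is not critically finite on $\cC$, then $B^+(\cC)$ has Lebesgue measure zero.
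\end{itemize}
\end{theorem}

\begin{corollary}\label{cor pencil}
Suppose that $f$ preserves the pencil of lines through a point outside $\cC$, and that $\chi_2\neq0$ or $f$ is not critically finite on $\cC$. Then $\cC$ is an attractor if and only if $\chi_2<0$.
\end{corollary}

Wandering Fatou components in $\PP^2$ were first obtained in \cite{ABDPR} by parabolic implosion, and later in \cite{BB} by unfolding homoclinic tangencies. Our construction is closer to the wandering Fatou disks of Peters and Vivas \cite{PV}, which also use a resonance and critical points landing on a repelling point, but which lie in the Julia set. Here the orbits alternate between two such critical points, and this produces a contraction in both directions. Section \ref{sec local} gives the local model and Section \ref{sec global} realizes it in $\PP^2$.

Theorem \ref{th main} is proved in Sections \ref{sec sums} to \ref{sec basin}, without Pesin theory. We follow small holomorphic disks near $\cC$, in the spirit of the standard pairs of \cite{CD}, and treat the logarithm of their distance to $\cC$ as a random walk. The use of concave functions to prove recurrence is due to Lamperti \cite{La}; see \cite{GH}, \cite{HR} for real skew products with a zero exponent.

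We now fix some notation. The normalization of $\cC$ gives a map $\Psi:\CC\to\cC$, periodic under a lattice $\Gamma$. We have $f\circ\Psi=\Psi\circ g$ with $g(t)=at+b$ and $|a|^2=d$, see \cite{BD}, and $\mu_\cC$ is the image of the Haar probability $\mu$ of $\CC/\Gamma$. With $k=\deg\Phi$ and $X\in\CC^3\setminus\{0\}$, put
$$\|\Phi\|=\frac{|\Phi(X)|}{|X|^k},\qquad j=\frac{|J(X)|\,|X|^k}{|F(X)|^k},\qquad\mbox{so that}\quad\|\Phi\|\circ f=j\,\|\Phi\|.$$
The function $j$ is Lipschitz near $\cC$. It does not vanish identically on $\cC$. Otherwise $\|\Phi\|\circ f=O(\|\Phi\|^2)$ and $\cC$ would have a trapping neighbourhood, which never happens for a complex elliptic curve \cite[\S7]{BDM}. Hence $f$ is dominant, and $\varphi=\log j\circ\Psi$ is smooth on $\CC/\Gamma$ except for finitely many logarithmic poles. The transverse derivative of $f$ has norm $j\,\|d\Phi\|/(\|d\Phi\|\circ f)$ and $\log\|d\Phi\|$ is $\mu_\cC$-integrable, so
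\begin{equation}\label{eq chi}
\chi_2=\int\varphi\,d\mu.
\end{equation}
Replacing $|X|$ by another positive continuous homogeneous function of degree one changes $\varphi$ by a coboundary and preserves \eqref{eq chi}. The letters $c$ and $C$ denote positive constants which may change from line to line.

\section{A local model}\label{sec local}

We use coordinates $\zeta=(t,w)$ and the maximum norm on $\CC^2$, and write $\DD_R=\{|\zeta|<R\}$ and $q_\pm=(\pm1,0)$. For a real number $a\geq2$ let $\Lambda(t,w)=(at,a^3w)$, and define two germs at the origin by
\begin{align*}
T_-(t,w)&=\big(s,\ s^4-(s-w)^4\big), & s&=t-w,\\
T_+(t,w)&=\big(t-v+2v^2/a,\ v^2(t+v^2/a)\big), & v&=w/(1+t)^4.
\end{align*}
Both restrict to the identity on $\{w=0\}$.

\begin{proposition}\label{prop model}
Let $f$ be an endomorphism of $\PP^2$ with an invariant curve $\cC$. Assume that in some chart $\DD_2$ we have $\{w=0\}\subset\cC$, $f=\Lambda$ on $\Lambda^{-1}(\DD_2)$, and
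\begin{equation}\label{eq jets}
f(q_\pm+\zeta)=\Lambda T_\pm(\zeta)+O(|\zeta|^{12}).
\end{equation}
Then $B(\cC)$ contains a wandering Fatou component.
\end{proposition}
\begin{proof}
Let $n$ be large and $\epsilon=a^{-n}$. Consider the non-empty open set
$$U_n=\{q_-+(t,w)\ |\ |s-\epsilon|<\epsilon^6,\ |s-w|<\epsilon^3\},\qquad s=t-w.$$
For $x=q_-+\zeta\in U_n$ we have $\zeta=O(\epsilon)$, with a constant independent of $n$. The point
$$\Lambda^{n-1}f(x)=\Lambda^n\big(T_-(\zeta)+O(\epsilon^{12})\big)=\big(s/\epsilon+O(\epsilon^{11}),\ s^4/\epsilon^3+O(\epsilon^9)\big)$$
lies in $\DD_2$, so it is equal to $f^n(x)$. Write it as $q_++(t_1,w_1)$. Then $t_1=O(\epsilon^5)$ and $v=w_1/(1+t_1)^4=\epsilon(1+O(\epsilon^8))$. In the same way,
$$f^{2n}(x)=\Lambda^n\big(T_+(t_1,w_1)+O(\epsilon^{12})\big)=q_-+(t_2,w_2),$$
where
$$t_2=\frac{t_1}\epsilon+\frac{2\epsilon}a+O(\epsilon^8),\qquad w_2=\frac{t_1}\epsilon+\frac\epsilon a+O(\epsilon^8).$$
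Thus $s_2=t_2-w_2=\epsilon/a+O(\epsilon^8)$ and $s_2-w_2=O(\epsilon^4)$. This proves that $f^{2n}(U_n)\subset U_{n+1}$ for all large $n$. As $\Lambda^{-1}$ is a contraction, for $1\leq i\leq n$ the sets $f^i(U_n)$ and $f^{n+i}(U_n)$ are $O(\epsilon)$-close to the points $\Lambda^{i-n}q_+$ and $\Lambda^{i-n}q_-$ of $\cC$ respectively.

Fix a large $n$. By Montel's theorem, $U_n$ lies in a Fatou component $\Omega$. Every limit of iterates on $\Omega$ is constant on $U_n$, hence on $\Omega$, and its value is in $\cC$. So $\Omega\subset B(\cC)$. If $\Omega$ were preperiodic, there would be $l\geq1$ such that $\dist(f^i(x),f^{i+l}(x))\to0$ for $x\in U_n$. This is impossible, since the orbit of $x$ accumulates on $q_-$ and $f^l(q_-)=0\neq q_-$.
\end{proof}

The chart will come from the following quantitative form of Poincar\'e's linearization.

\begin{lemma}\label{le lin}
Let $E:\DD_3\to\CC^2$ be holomorphic, vanishing on $\{w=0\}$ and to order at least $4$ at the origin, and let $f=(\id+E)\circ\Lambda$. If $\delta=\sup|E|$ is smaller than an absolute constant, there is an injective holomorphic map $\tau:\DD_2\to\CC^2$ such that
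$$f\circ\tau=\tau\circ\Lambda\ \mbox{ on }\Lambda^{-1}(\DD_2),\qquad\tau(t,0)=(t,0),\qquad\|\tau-\id\|_{C^1}\leq C\delta.$$
It depends continuously on $E$, and changing $E$ by $O(w^{12})$ changes $\tau$ by $O(w^{12})$.
\end{lemma}
\begin{proof}
By the Schwarz lemma, $E_i=\Lambda^i\circ E\circ\Lambda^{-i}$ satisfies $|E_i|\leq\delta a^{-i}$ on $\DD_3$. By Cauchy's estimates, its derivative is $O(\delta a^{-i})$ on $\DD_{11/4}$. So the maps $\tau_n=(\id+E_0)\circ\cdots\circ(\id+E_{n-1})$ converge on $\DD_{5/2}$, uniformly with respect to $E$, to a map $\tau$ with $|\tau-\id|\leq2\delta$. This gives the $C^1$ bound, the injectivity on $\DD_2$ and the continuity. We have $f\circ\tau_n\circ\Lambda^{-1}=\tau_{n+1}$. Finally, each $\id+E_i$ is the identity on $\{w=0\}$, so the class of $\tau_n$ modulo $w^{12}$ only depends on that of $E$.
\end{proof}

\section{Perturbations of a Desboves map}\label{sec global}

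In this section $\Phi=x^3+y^3+z^3$, $\cC=\{\Phi=0\}$ and $p=[1:0:-1]$. We start from the endomorphism $f_0$ of the elementary Desboves family \cite{BD}, \cite{BDM} given by
$$F=\big(-x(x^3+2z^3),\ y(z^3-x^3+\Phi/3),\ z(2x^3+z^3)\big).$$
On $\{\Phi=0\}$ we have $F=(x(y^3-z^3),y(z^3-x^3),z(x^3-y^3))$. This is the tangent process of $\cC$, that is, $t\mapsto-2t$ when the origin is the flex $p$.

Let $G=\lim4^{-n}\log|F^n|$ be the Green function. It is continuous on $\CC^3\setminus\{0\}$, satisfies $G\circ F=4G$, and induces the measure $3\mu_\cC$ on $\cC$. For a homogeneous polynomial $P$ of degree $k$, not identically zero on $\cC$, define on $\cC$
$$|P|_G=|P|e^{-kG}\qquad\mbox{and}\qquad I(P)=\int\log|P|_G\,d\mu_\cC.$$
Then $|P\circ F|_G=|P|_G\circ f_0$, so $I(P\circ F)=I(P)$. The number $I(P)$ depends continuously on $P$. Since $dd^c\log|P|_G=\operatorname{div}P-3k\mu_\cC$, the function $\log|P|_G-I(P)$ is a sum of $3k$ translates of the Green function of the torus. Hence
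\begin{equation}\label{eq sup}
I(P)\geq\log\max|P|_G-Ck.
\end{equation}
By \eqref{eq chi}, a map whose lift coincides with an iterate of $F$ on $\{\Phi=0\}$ has transverse exponent $\chi_2=I(J)$.

\begin{lemma}\label{le base}
The map $f_0$ has the following properties.
\begin{itemize}
\item[i)] Its transverse exponent is $\frac14\log\frac{16}{27}<0$.
\item[ii)] We have $|x|_G\leq1$ on $\cC$, with strict inequality almost everywhere.
\item[iii)] There are arbitrarily small charts $\DD_4$ centered at $p$ in which $\cC=\{w=0\}$, $t$ is a flat coordinate of $\cC$, $f_0(t,w)=(-2t,-8w)$ near $0$, and $f_0^r(q_\pm)=p$ for some $r$.
\end{itemize}
\end{lemma}
\begin{proof}
i) Differentiating $\Phi\circ F=J_0\Phi$ in $y$ gives $J_0=-2x^3(z^3-x^3)^2$ on $\{\Phi=0\}$. As $I(z^3-x^3)=I(y\circ F)-I(y)=0$, the exponent is $\log2+3I(x)$. For $q\in\cC$ let
$$u(q)=\sum_{q'\in\cC,\ f_0(q')=q}\log|x|_G(q')-\log|x|_G(q).$$
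The three zeros of $x$ on $\cC$ are fixed, so $dd^cu=0$ and $u$ is equal to its mean $3I(x)$. The preimages of $p$ in $\cC$ are $p$ and the three points $[1:y:1]$ with $y^3=-2$. Since $F(1,y,1)=-3(1,0,-1)$ and $F$ fixes $(1,0,-1)$, we have $G(1,y,1)=\frac14\log3$. Thus $3I(x)=u(p)=-\frac34\log3$.

ii) Let $(X,Y,Z)=(x^3,y^3,z^3)$, with $X+Y+Z=0$. The map $F$ sends it to $(X(Y-Z)^3,Y(Z-X)^3,Z(X-Y)^3)$. We claim that if the first triple has maximum norm $1$, the second has maximum norm at least $1$. By symmetry we can assume $X=1$, $Y=-\frac12+\xi$, $Z=-\frac12-\xi$, with $\alpha=\operatorname{Re}\xi\geq0$. If $|\xi|\geq\frac12$, the first entry has modulus $8|\xi|^3\geq1$. Otherwise the third has modulus at least $(\frac12+\alpha)(\frac32-\alpha)^3$, which decreases to $1$ on $[0,\frac12]$. By iteration, $G\geq\log|x|$ on $\{\Phi=0\}$. The inequality is strict almost everywhere, because $\log|x|_G$ is real analytic and non-constant outside its poles.

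iii) The eigenvalues at $p$ are $-2$ along $\cC$ and $J_0(1,0,-1)=-8$. By the Poincar\'e--Dulac theorem, $f_0$ is locally conjugate to $(-2t,-8w+ct^3)$ with $c\in\CC$. The curve $\cC$ is a graph $w=h(t)$ with $h(-2t)=-8h(t)+ct^3$. Hence $c=0$ and $h$ is a multiple of $t^3$, and we replace $w$ by $w-h(t)$. The coordinate $t$ linearizes $f_0|_\cC$, so it is flat. It remains to rescale $w$, and to rescale $t$ so that $2^r\in\Gamma$ for a large $r$.
\end{proof}

We work in the affine chart $\{x=1\}$. Let $P_i=x\circ F^i$. Fix a chart $\DD_4$ as above, relatively compact in a larger one, on which $P_1=-(1+2z^3)$ satisfies $|P_1-1|\leq\frac12$. For a large enough integer $k$, we can choose a vector space $\mathcal V$ of pairs of homogeneous polynomials of degree $4^rk-3$ such that
\begin{itemize}
\item every element of $\mathcal V$ vanishes to order at least $40$ at $p$;
\item taking the Taylor polynomials of order $11$ at $q_+$ and $q_-$ is an isomorphism from $\mathcal V$ onto the space of all such data.
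\end{itemize}
Fix a norm on $\mathcal V$. Fix also a homogeneous polynomial $Q^*$, of some degree $k^*$, which vanishes to order at least $12$ at $q_\pm$ and not identically on $\cC$.

Let $m$ be a large even integer, $a=2^m$, $d=4^m$ and $R=P_r^{4^{m-r}-k}$. For $Q\in\mathcal V$ and $\rho\geq0$, let $f_{Q,\rho}$ be the rational map with lift
$$F^m+\Phi\cdot(0,H_1,H_2),\qquad H=(H_1,H_2)=RQ+\rho\,(0,\,y^{d-3-k^*}Q^*).$$
It is holomorphic near $\cC$ and equal to $f_0^m$ on $\cC$. In the affine chart,
\begin{equation}\label{eq affine}
f_{Q,\rho}=f_0^m+\Phi H/P_m.
\end{equation}
Denote its transverse exponent by $\chi_2(Q,\rho)$. It is a continuous function of $(Q,\rho)$. Below, the constants do not depend on $m$, $Q$ or $\rho$.

\begin{lemma}\label{le range}
There is $A>0$ such that, uniformly for $\|Q\|\leq a^{37}$, we have $\chi_2(Q,0)\to-\infty$ and $\chi_2(Q,e^{Ad})\to+\infty$ as $m\to\infty$.
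\end{lemma}
\begin{proof}
On $\{\Phi=0\}$, the polynomial $J$ of $f_{Q,\rho}$ is
$$J=\prod_{i<m}J_0\circ F^i+3(y\circ F^m)^2H_1+3(z\circ F^m)^2H_2.$$
For $\rho=0$ this gives
$$|J|_G\leq\prod_{i<m}|J_0|_G\circ f_0^i+Ca^{37}\big(|x|_G\circ f_0^r\big)^{4^{m-r}-k}.$$
Let $b_m$ be the right-hand side. By Lemma \ref{le base} and Birkhoff's theorem, $\frac1m\log b_m$ is uniformly bounded above and converges almost everywhere to $\frac14\log\frac{16}{27}$. Fatou's lemma gives the first limit.

The coefficient of $\rho$ in $J$ is $J^*=3(z\circ F^m)^2y^{d-3-k^*}Q^*$, and $I(J^*)\geq-Cd$. Hence $\max|J|_G\geq\rho e^{-Cd}-e^{Cm}$. By \eqref{eq sup}, we get $I(J)\geq d$ for $\rho=e^{Ad}$, if $A$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th wandering}]
Let $\mathcal K=\{\|Q\|\leq a^{37}\}\times[0,e^{Ad}]$. We look for a parameter in $\mathcal K$ which satisfies \eqref{eq jets} in linearizing coordinates and has exponent $\chi$.

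\textit{Step 1: the denominator.} Put $V_0=\Lambda^{-1}(\DD_3)$ and $V_\pm=q_\pm+\DD_{c/a^3}$, where $c$ is so small that $f_0^r(V_\pm)\subset V_0$. For $r\leq i\leq m$, the image of each of these three sets by $f_0^i$ lies in $\{|t|\leq3\cdot2^{i-m},\,|w|\leq3\cdot8^{i-m}\}$. Moreover $P_1=1-2(\Phi-y^3)=1+O(|w|+|t|^3)$, so $P_1\circ f_0^i=1+O(8^{i-m})$ there. Now
$$\frac{P_m}R=P_r^k\prod_{r\leq i<m}(P_1\circ f_0^i)^{4^{m-1-i}},$$
the sum $\sum_i4^{m-1-i}8^{i-m}$ is bounded, and $P_r$ does not vanish at $p$ or $q_\pm$. Therefore $|P_m/R|$ is bounded above and below by positive constants on $V_0\cup V_+\cup V_-$. On $V_0$ the product can be started at $i=0$, which gives the same bounds for $|P_m|$.

\textit{Step 2: linearization.} The set $V_0$ is within distance $O(1/a)$ of $p$, where $y$ vanishes. So on $V_0$, for $(Q,\rho)\in\mathcal K$,
$$|H/P_m|\leq Ca^{37-40}+Ce^{Ad}(C/a)^{d-3-k^*},$$
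which tends to $0$ as $m\to\infty$. Since $f_0^m=\Lambda$ on $V_0$, formula \eqref{eq affine} shows that $f_{Q,\rho}=(\id+E)\circ\Lambda$ with $E$ as in Lemma \ref{le lin} and $\sup|E|\to0$. Let $\tau$ be the resulting linearization. It depends continuously on $(Q,\rho)$.

\textit{Step 3: the jets at $q_\pm$.} Define
$$h_\pm(\zeta)=\tau\big(\Lambda T_\pm(\tau^{-1}(\zeta)-q_\pm)\big).$$
The maps $T_\pm$ and $\tau^{-1}$ are uniformly Lipschitz near $0$ and $q_\pm$ respectively. So, if $c$ was chosen small enough, $h_\pm$ maps $V_\pm$ into $\DD_3$, as does $f_0^m$. Both maps send $q_\pm+(t,0)$ to $(at,0)$, because $a\in\Gamma$. Regarding them as maps with values in the affine chart, we obtain holomorphic maps
$$Q_\pm=\frac{h_\pm-f_0^m}\Phi\cdot\frac{P_m}R:V_\pm\to\CC^2.$$
They are $O(a^3)$ by Step 1 and the Schwarz lemma in the variable $w$. By Cauchy's estimates, their Taylor coefficients of order at most $11$ at $q_\pm$ are $O(a^{36})$. Let $\Theta(Q,\rho)$ be the element of $\mathcal V$ with these coefficients. Then $\Theta$ is continuous on $\mathcal K$, and $\|\Theta\|\leq a^{37}$ for large $m$. If $\Theta(Q,\rho)=Q$, then \eqref{eq affine} gives $f_{Q,\rho}=h_\pm+O(|\zeta-q_\pm|^{12})$. In other words, $\tau^{-1}\circ f_{Q,\rho}\circ\tau$ satisfies \eqref{eq jets}.

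\textit{Step 4: choice of the parameter.} Let $\operatorname{pr}$ be the nearest point projection from $\mathbb R$ onto $[0,e^{Ad}]$. By Brouwer's theorem, the map
$$(Q,\rho)\mapsto\big(\Theta(Q,\rho),\ \operatorname{pr}(\rho+\chi-\chi_2(Q,\rho))\big)$$
has a fixed point in $\mathcal K$. For large $m$, Lemma \ref{le range} excludes $\rho=0$ and $\rho=e^{Ad}$. So the fixed point satisfies $\Theta(Q,\rho)=Q$ and $\chi_2(Q,\rho)=\chi$.

\textit{Step 5: removal of the indeterminacy points.} Add $\Phi^{12}H'$ to the lift of $f_{Q,\rho}$, where $H'$ is a triple of homogeneous polynomials of degree $d-36$. The new lift has no zero over $\cC$. Its vanishing over a given point outside $\cC$ imposes three independent affine conditions on $H'$. As $\dim\PP^2=2$, a generic $H'$ gives a holomorphic endomorphism $f$. Take $H'$ small. The restriction of $J$ to $\cC$ is unchanged, so the exponent is still $\chi$. Near $p$ and $q_\pm$ the map changes by $O(w^{12})$, and so does $\tau$ by Lemma \ref{le lin}. Hence \eqref{eq jets} still holds, and Proposition \ref{prop model} applies to $f$ in the chart given by $\tau$.
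\end{proof}

\section{Birkhoff sums on small disks}\label{sec sums}

We return to the general setting of the introduction. Let $\psi$ be either $\varphi$, or $u\circ\Psi$ where $u$ is a smooth real function on $\PP^2$ with $\|u\|_{C^2}\leq1$. Write $\bar\psi=\int\psi\,d\mu$ and $S_n\psi=\sum_{i<n}\psi\circ g^i$. The measure $dd^c\psi$ has bounded mass on $\CC/\Gamma$, so the Fourier coefficients of $\psi$ are $O(|\xi|^{-2})$. The frequencies of $\psi\circ g^i-\bar\psi$ have modulus at least $c|a|^i$. Hence the covariance of $\psi$ and $\psi\circ g^i$ is $O(|a|^{-i})$, and
\begin{equation}\label{eq var}
\int(S_n\psi-n\bar\psi)^2d\mu=n\,\sigma^2(\psi)+O(1)
\end{equation}
for some $\sigma^2(\psi)\in[0,C]$.

\begin{lemma}\label{le sigma}
If $f$ is not critically finite on $\cC$, then $\sigma^2(\varphi)>0$.
\end{lemma}
\begin{proof}
Suppose that $\sigma^2(\varphi)=0$. The sums $S_n\varphi-n\bar\varphi$ are then bounded in $L^2(\mu)$. Taking a weak limit of their Ces\`aro means, we get $\varphi-\bar\varphi=v\circ g-v$ with $v\in L^2(\mu)$ of mean zero. If $\mathcal L$ denotes the average over the preimages under $g$, it follows that $v=\sum_{i\geq1}\mathcal L^i(\varphi-\bar\varphi)$. Thus $dd^cv=\sum_{i\geq1}d^{-i}g^i_*dd^c\varphi$ is a finite signed measure, and its atoms $\nu(t)$ are non-negative. Comparing atoms in the cohomological equation, we see that $\nu(g(t))-\nu(t)$ is the order of vanishing of $J\circ\Psi$ at $t$. So $\nu\geq1$ along the forward orbit of the image of any zero of $J\circ\Psi$, and this orbit is finite.
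\end{proof}

From now on, $L$ is a large real number and $n=\lfloor L^{3/4}\rfloor$. The constants depend neither on $L$ nor on the disks under consideration. We write $D(t,r)$ for a round disk in $\CC$, and $\EE_D$ for the average over a set $D$ with respect to area. For a disk $D$, put
$$\kappa(D)=\sum_{i\geq0}\big(\EE_D(\varphi\circ g^i)-\chi_2\big).$$

\begin{lemma}\label{le sums}
Let $D$ be a disk with radius in $[L^{-5},3L^{-5}]$, and for $t\in D$ let $D_t=D(g^n(t),2L^{-5})$. Then
\begin{itemize}
\item[i)] $\EE_D(|\psi\circ g^i|^4)^{1/4}=O(\log L)$ for all $i\geq0$;
\item[ii)] $\EE_D(S_n\psi-n\bar\psi)^2=O(n)$, and $\EE_D(S_n\varphi-n\chi_2)^2\geq cn$ if $\sigma^2(\varphi)>0$;
\item[iii)] $\kappa(D)=O(\log^2L)$ and $\EE_DS_n\varphi=n\chi_2+\kappa(D)+O(1/L)$;
\item[iv)] the average of $t\mapsto\kappa(D_t)$ over $D$ is $O(1/L)$.
\end{itemize}
\end{lemma}
\begin{proof}
The singularities of $\psi$ are logarithmic and $g^i(D)$ is a disk of radius at least $L^{-5}$. This gives i). For some $i_0=O(\log L)$, the disk $g^{i_0}(D)$ contains a fundamental domain of $\Gamma$, so its normalized area projects to a measure between $c\mu$ and $C\mu$. We obtain ii) by applying i) to the first $i_0$ terms of the sum and \eqref{eq var} to the others.

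If $u$ is $\Gamma$-periodic, a tiling by fundamental domains shows that its average over a disk of radius $R\geq1$ is $\bar u+O(\|u\|_{L^1(\mu)}/R)$. So the $i$-th term of $\kappa(D)$ is $O(L^5|a|^{-i})$ for $i\geq i_0$. Together with i), this proves iii). Finally, the function $s\mapsto\kappa(D(s,2L^{-5}))$ is periodic, is $O(\log^2L)$, and has mean zero by Fubini's theorem. Its average over $g^n(D)$ is therefore $O(1/L)$.
\end{proof}

\section{Disks close to the curve}\label{sec disks}

Fix affine coordinates and write $\Psi=(\Psi_1,\Psi_2)$. Let $Z\subset\CC$ be the discrete $\Gamma$-periodic set formed by the poles of $\Psi_1$ and $\Psi_2$ and by the zeros of $\Psi_1'$, $\partial_2\Phi\circ\Psi$ and $J\circ\Psi$.

An \textit{$L$-disk} is a holomorphic map $\gamma:D\to\PP^2$, where $D\subset\CC$ is a disk with radius in $[L^{-5},3L^{-5}]$, such that on $D$
$$\dist(\gamma,\Psi)\leq e^{-L+\sqrt L}\qquad\mbox{and}\qquad\big|\log\|\Phi\|\circ\gamma+L\big|\leq1/L.$$
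For a Borel set $N\subset D$, we write $\dens N=\operatorname{area}N/\operatorname{area}D$. Since $f$ is Lipschitz near $\cC$ and $n=o(L)$, an $L$-disk satisfies
\begin{equation}\label{eq shadow}
\dist\big(f^i(\gamma(s)),\Psi(g^i(s))\big)\leq e^{-3L/4}\qquad\mbox{for }s\in D,\ 0\leq i\leq n.
\end{equation}
The next lemma says that $f^n\circ\gamma$ is almost entirely made of disks of the same kind.

\begin{lemma}\label{le step}
Let $\gamma:D\to\PP^2$ be an $L$-disk, with $L$ large. There is a Borel set $K\subset D$ with $\dens K\geq1-CL^{-3}$ and, for each $t\in K$, a univalent map $\beta_t$ from $D_t=D(g^n(t),2L^{-5})$ into $\Delta_t=D(t,4L^{-5}|a|^{-n})\Subset D$, with the following properties.
\begin{itemize}
\item[i)] The map $\gamma_t=f^n\circ\gamma\circ\beta_t$ is an $L_t$-disk, where $L_t=L-S_n\varphi(t)+O(1/L)$ and $S_n\varphi(t)=O(n\log L)$.
\item[ii)] We have $|\beta_t'|\leq2|a|^{-n}$, and $\|\gamma'\|\geq L^{-C}$ on $\Delta_t$.
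\item[iii)] For any Borel set $N\subset D$, the sets $N_t=\beta_t^{-1}(N)\subset D_t$ satisfy $\EE_K(\dens N_t)\leq\dens N+CL^{-3}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $K$ be the set of $t\in D$ such that $\dist(t,\partial D)\geq L^{-8}$ and
$$\dist(g^i(t),Z)\geq\begin{cases}L^{-7}&\mbox{for }0\leq i<n/2,\\ L^{-2}&\mbox{for }n/2\leq i\leq n.\end{cases}$$
The first condition removes a proportion $O(L^{-3})$ of $D$. Each of the others removes a proportion $O(L^{-4})$, because the radius of $g^i(D)$ is at least $L^{-5}$, and at least $1$ if $i\geq n/2$.

Fix $t\in K$ and let $s\in\Delta_t$. We have $\varphi(g^i(s))=O(\log L)$ for $i\leq n$. As $|\nabla\varphi|\leq C/\dist(\cdot,Z)$, we also have $S_n\varphi(s)=S_n\varphi(t)+O(L^{-3})$. Since $j$ is Lipschitz, \eqref{eq shadow} gives $\log j(f^i(\gamma(s)))=\varphi(g^i(s))+O(e^{-L/2})$. In a standard chart containing $\gamma(D)$, the function $\log\|\Phi\|\circ\gamma$ is the sum of a smooth function of $\gamma$ and of a harmonic function with bounded oscillation on $D$. So its gradient is $O(L^8)$ on $\Delta_t$. Put $L_t=-\log\|\Phi\|(f^n(\gamma(t)))$. The relation $\|\Phi\|\circ f=j\|\Phi\|$ now gives the estimates in i), and
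\begin{equation}\label{eq osc}
\log\|\Phi\|\circ f^n\circ\gamma=-L_t+O(L^{-3})\qquad\mbox{on }\Delta_t.
\end{equation}
In particular $L_t/L\to1$, so the radius of $D_t$ is in $[L_t^{-5},3L_t^{-5}]$.

Next we reparametrize $\tilde\gamma=f^n\circ\gamma\circ g^{-n}$, which is defined on $D(g^n(t),4L^{-5})$. On this disk, $\Psi$ and its first two derivatives, $1/\Psi_1'$ and $1/(\partial_2\Phi\circ\Psi)$ are bounded by $L^C$. By \eqref{eq shadow}, $\tilde\gamma-\Psi=O(e^{-2L/3})$ in affine coordinates. By Rouch\'e's theorem, for $s\in D(g^n(t),3L^{-5})$ the equation $\tilde\gamma_1(\theta)=\Psi_1(s)$ has a unique solution with $|\theta-s|<e^{-L/2}$. This solution $\theta(s)$ is holomorphic, and $|\theta'-1|\leq e^{-L/3}$ on $D_t$ by Cauchy's estimates. Set $\beta_t=g^{-n}\circ\theta$. Then $\gamma_t=(\Psi_1,\Psi_2+\eta)$ with $|\eta|\leq e^{-L/3}$. Taylor's formula gives $|\Phi\circ\gamma_t|\geq L^{-C}|\eta|$, so $|\eta|\leq L^Ce^{-L_t}$ by \eqref{eq osc}. Hence $\gamma_t$ is an $L_t$-disk. The bound on $\beta_t'$ is clear. The bound on $\gamma'$ follows from $\|\Psi'\|\geq L^{-C}$ on $\Delta_t$ and Cauchy's estimates.

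Finally, $\beta_t(D_t)\subset D(t,\rho)$ with $\rho=2L^{-5}|a|^{-n}(1+e^{-L/4})$, and
$$\dens N_t\leq(1+L^{-4})\,\frac{\operatorname{area}(N\cap D(t,\rho))}{\pi\rho^2}.$$
As $\rho$ does not depend on $t$, the integral of the right-hand side over $K$ is at most $(1+L^{-4})\operatorname{area}N$. This proves iii).
\end{proof}

The positivity of the exponent in the definition of $B^+(\cC)$ serves to produce a first $L$-disk.

\begin{lemma}\label{le entry}
Let $E\subset B^+(\cC)$ be a Borel set of positive measure. For arbitrarily large $L$ and $m$, there are an $L$-disk $\gamma:D\to\PP^2$ and a Borel set $N\subset D$ such that $\dens N<1/4$ and $\gamma(D\setminus N)\subset f^m(E)$.
\end{lemma}
\begin{proof}
We can assume that no point of $E$ lands on $\cC$ and, by Egorov's theorem, that $\|\Phi\|\circ f^m\to0$ uniformly on $E$. At each point of $E$ in the affine chart, one of the two coordinate directions has a positive upper exponent. By Fubini's theorem, there are a line, with affine parameter $s$, and a subset $E'\subset E$ of this line with positive area, such that the restrictions $f_m$ of $f^m$ to the line satisfy $\limsup\frac1m\log\|f_m'\|>0$ on $E'$. The maps $f_m$ extend holomorphically to the whole line. Let $s_0\in E'$ be a density point of $E'$.

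Fix a small $r>0$. Let $\rho_m$ be the largest $\rho\leq1$ such that $f_m(D(s_0,\rho))$ lies in the ball of center $f_m(s_0)$ and radius $r$. Cauchy's estimates give $\rho_m\|f_m'(s_0)\|\leq C$, so $\liminf e^{\lambda m}\rho_m=0$ for some $\lambda>0$. There are thus infinitely many $m$ for which the sequence $e^{\lambda i}\rho_i$ reaches a new minimum at $i=m+1$. For such $m$, the radius $r_m=e^\lambda\rho_{m+1}$ is smaller than both $\rho_m$ and $e^{-\lambda m}$. The maps
$$h_m(\zeta)=f_m(s_0+r_m\zeta),\qquad|\zeta|<1,$$
form a normal family with values near $\cC$. Let $h$ be the limit of a subsequence. On the circle $|\zeta|=e^{-\lambda}$, the map $f\circ h_m$ reaches the distance $r$ from $f(h_m(0))$. Hence $h$ is not constant. The set of $\zeta$ such that $s_0+r_m\zeta\notin E'$ has area tending to $0$, so $h$ takes its values in $\cC$.

Choose a point where the first coordinate of $h$ has non-zero derivative and where $h=\Psi(t_0)$ with $t_0\notin Z$. Near this point, after changes of variable which converge to a biholomorphism, the maps $h_m$ become graphs $\gamma_m=(\Psi_1,\Psi_2+\eta_m)$ over a fixed disk $D(t_0,5r_0)$, with $\eta_m\to0$. Moreover $\gamma_m(t)\in f^m(E)$ outside a set $N_m$ whose area tends to $0$. The holomorphic function $u_m=\Phi\circ\gamma_m$ is comparable to $\eta_m$. It is not identically zero, since $h_m(0)\notin\cC$.

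Let $e^{-\ell}$ be the supremum of $|u_m|$ on $D(t_0,r_0)$, so that $\ell\to\infty$. By Jensen's formula, $u_m$ has $O(\ell)$ zeros in $D(t_0,2r_0)$. The points within distance $1/\ell$ of these zeros form a set of area $O(1/\ell)$. By the Hardy--Littlewood maximal inequality, the centers of the disks in which $N_m$ has density at least $1/4$ form a set of area $O(\operatorname{area}N_m)$. For large $m$, choose $t\in D(t_0,r_0)$ outside both sets, and put $L=-\log\|\Phi\|(\gamma_m(t))\geq\ell-C$. The function $-\log|u_m|$ is positive and harmonic on $D(t,1/\ell)$. By Harnack's inequality, its gradient is $O(L\ell)=O(L^2)$ on $D(t,1/(2\ell))$. So the restriction of $\gamma_m$ to $D(t,L^{-5})$ is an $L$-disk with the required property.
\end{proof}

\section{The expanding part of the basin}\label{sec basin}

Starting from an $L_0$-disk $\gamma_0:D_0\to\PP^2$ and a set $N_0\subset D_0$, we will apply Lemma \ref{le step} repeatedly, choosing a point $t_k$ at each step. This gives $L_k$-disks $\gamma_k:D_k\to\PP^2$, sets $N_k\subset D_k$ and maps $\beta_k:D_{k+1}\to D_k$ such that
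$$\gamma_k=f^{m_k}\circ\gamma_0\circ\beta_0\circ\cdots\circ\beta_{k-1}\qquad\mbox{and}\qquad N_{k+1}=\beta_k^{-1}(N_k),$$
where $n_k=\lfloor L_k^{3/4}\rfloor$ and $m_k=n_0+\cdots+n_{k-1}$. The two parts of the theorem correspond to two ways of choosing the points $t_k$.

\medskip
\begin{proof}[Proof of Theorem \ref{th main} i)]
Let $W$ be the Borel set of points satisfying \eqref{eq limits}. We claim that for any $L_0$-disk $\gamma_0$ with $L_0$ large, $\gamma_0^{-1}(W\cap B^+(\cC))$ has density at least $1/2$. If not, this set lies in an open set $N_0$ with $\dens N_0<1/2$.

Fix smooth functions $u_l$, $l\geq1$, with $\|u_l\|_{C^2}\leq1$, which span a dense subspace of $C^0(\PP^2)$. Given an $L$-disk, consider the inequalities
\begin{equation}\label{eq typical}
|S_n\psi(t)-n\bar\psi|\leq L^{7/10}\qquad\mbox{for }\psi=\varphi\mbox{ and for }\psi=u_l\circ\Psi,\ l\leq\log L.
\end{equation}
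By Lemma \ref{le sums} ii) and Chebyshev's inequality, they hold outside a set of density $O(L^{-13/20}\log L)$. By Lemma \ref{le step} iii), we can therefore choose at each step a point $t_k$ which satisfies \eqref{eq typical} and
$$\dens N_{k+1}\leq\dens N_k+L_k^{-1/2}.$$
Then $L_{k+1}-L_k=|\chi_2|n_k+O(L_k^{7/10})$, so the process never stops. Moreover $L_k\sim|\chi_2|m_k$, $m_{k+1}\sim m_k$ and $\sum_kL_k^{-1/2}=O(L_0^{-1/4})$. In particular $\dens N_k\leq3/4$ for all $k$.

Each of the sets $\beta_0\circ\cdots\circ\beta_{k-1}(D_k)$ is relatively compact in the previous one, and their diameters tend to $0$. Let $s$ be their common point and $x=\gamma_0(s)$. Since $f^{m_k}(x)\in\gamma_k(D_k)$ and $\|\Phi\|\leq C\dist(\cdot,\cC)$, we have
$$\log\dist(f^{m_k}(x),\cC)=-L_k+O(\sqrt{L_k}).$$
One iteration multiplies the distance to $\cC$ by at most a constant, and $m_{k+1}\sim m_k$. This gives the first limit in \eqref{eq limits}. For $i\leq n_k$, the point $f^{m_k+i}(x)$ is $O(L_k^{-5})$-close to $\Psi(g^i(t_k))$ by \eqref{eq shadow}. So \eqref{eq typical} gives the second limit. Finally, Lemma \ref{le step} ii) gives $\|D_xf^{m_k}\|\geq c\,2^{-k}L_k^{-C}|a|^{m_k}$, and $k=o(m_k)$. Thus $x\in W\cap B^+(\cC)$, and $s\in N_0$. As $N_0$ is open, $N_k=D_k$ for large $k$. This contradiction proves the claim.

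Fix $t_0\notin Z$. For small $\eta\neq0$, the map $t\mapsto(\Psi_1(t),\Psi_2(t)+\eta)$ restricts to an $L$-disk centered at $t_0$, with $L=-\log|\eta|+O(1)$. The claim and Fubini's theorem show that $W\cap B^+(\cC)$ has positive measure. If $E=B^+(\cC)\setminus W$ had positive measure, Lemma \ref{le entry} would contradict the claim, because $f^m(E)$ is disjoint from $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th main} ii)]
For an $L$-disk $\gamma:D\to\PP^2$, let $\hat L=L-\kappa(D)=L+O(\log^2L)$. For $N\subset D$ and $\epsilon>0$, put
$$\Pi(\gamma,N)=\dens N+\epsilon\log\hat L-\hat L^{-1/2}.$$
We first show that there is $L_*$, independent of $\epsilon$, such that for $L\geq L_*$ some $t\in K$ satisfies
\begin{equation}\label{eq super}
\Pi(\gamma_t,N_t)\leq\Pi(\gamma,N).
\end{equation}
Let $X(t)=\kappa(D)-\kappa(D_t)-S_n\varphi(t)$ for $t\in D$. By Lemma \ref{le sums},
$$\EE_DX=-n\chi_2+O(1/L),\qquad\EE_D(X^4)^{1/4}=O(n\log L),\qquad\EE_DX^2\geq cn.$$
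The last inequality follows from the first estimate if $\chi_2>0$, and from Lemma \ref{le sigma} and Lemma \ref{le sums} ii) if $\chi_2=0$. As $\dens(D\setminus K)=O(L^{-3})$, H\"older's inequality shows that $D\setminus K$ contributes $O(1/L)$ to $\EE_DX$ and $O(\log^2L)$ to $\EE_DX^2$. On $K$, the increment $Y=\hat L_t-\hat L$ is equal to $X+O(1/L)$. Hence
$$\EE_KY\leq C/L,\qquad\EE_KY^2\geq cL^{3/4},\qquad\sup_K|Y|=o(L).$$
Taylor's formula at order two then gives
\begin{align*}
\EE_K\big(\log\hat L_t\big)&\leq\log\hat L+CL^{-2}-cL^{-5/4},\\
\EE_K\big(-\hat L_t^{-1/2}\big)&\leq-\hat L^{-1/2}+CL^{-5/2}-cL^{-7/4}.
\end{align*}
For large $L$, the first line is at most $\log\hat L$, and the gain in the second absorbs the loss $CL^{-3}$ in Lemma \ref{le step} iii). This proves \eqref{eq super}. We also take $L_*$ so large that $\hat L_t>4$ whenever $L\geq L_*$.

Assume now that $B^+(\cC)$ has positive measure. By Egorov's theorem and Lemma \ref{le entry}, there are an $L_0$-disk $\gamma_0$ with $L_0\geq L_*$ and a set $N_0$ with $\dens N_0<1/4$ such that, on $\gamma_0(D_0\setminus N_0)$, the functions $\|\Phi\|\circ f^i$, $i\geq0$, are bounded by $e^{-L_*-1}$ and tend uniformly to $0$. Choose $\epsilon$ with $\epsilon\log\hat L_0<1/4$, so that $\Pi(\gamma_0,N_0)<1/2$.

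As long as $L_k\geq L_*$, choose $t_k$ according to \eqref{eq super}. Then $\Pi(\gamma_{k+1},N_{k+1})<1/2$, and therefore
$$\dens N_{k+1}<1\qquad\mbox{and}\qquad\epsilon\log\hat L_{k+1}<1.$$
By the first inequality, the image of $\gamma_{k+1}$ contains a point of $f^{m_{k+1}}(\gamma_0(D_0\setminus N_0))$. Hence $L_{k+1}\geq L_*$, and the process never stops. For the same reason, the uniform convergence forces $L_k\to\infty$. This contradicts the second inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor pencil}]
Let $\pi$ be the projection onto the pencil and $h$ the induced self-map of $\PP^1$, so that $\pi\circ f=h\circ\pi$. The non-constant map $\pi\circ\Psi$ semi-conjugates $g$ to $h$, and $\log\|(\pi\circ\Psi)'\|$ is $\mu$-integrable. So $h$ has Lyapunov exponent $\chi_1>0$ at Lebesgue almost every point. Since $D\pi$ is bounded near $\cC$, almost every point of $B(\cC)$ belongs to $B^+(\cC)$. The result follows from Theorem \ref{th main}.
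\end{proof}

\begin{remark}
Theorem \ref{th main} does not decide the measure of $B^+(\cC)$ when $\chi_2=0$ and $f$ is critically finite on $\cC$. Its proof still shows that this measure is zero if $\sigma^2(\varphi)>0$. Neither part of the theorem holds with $B(\cC)$ in place of $B^+(\cC)$. Indeed, the wandering component of Theorem \ref{th wandering} exists for every value of $\chi_2$, and the proof of Proposition \ref{prop model} shows that the empirical measures of its points converge to the Dirac mass at the repelling fixed point $p$.
\end{remark}

\end{document}
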